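\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\Aut{{\rm Aut}}

\title[Del Pezzo surfaces of integral degree]{Del Pezzo surfaces of Picard number one \\ and integral degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the rational, log canonical del Pezzo surfaces of Picard number one whose canonical self intersection number is an integer. This removes both quasismoothness and the torus action from the classification by Hausen and Kir\'aly.
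\end{abstract}

\maketitle

\section{Introduction}

We determine the log canonical del Pezzo surfaces of Picard number one whose degree $\cK^2$ is an integer. The ground field $\KK$ is algebraically closed of characteristic zero, and a \emph{del Pezzo surface} is a normal, rational, projective surface with an ample anticanonical divisor. Hausen and Kir\'aly~\cite{HaKi} solved this problem for surfaces that are quasismooth and carry a non-trivial torus action. We make neither assumption.

A point of a surface is \emph{$T$-singular} if it is smooth, Du Val or a cyclic quotient singularity $\frac{1}{dk^2}(1,dpk-1)$ with $p,k$ coprime. By~\cite[Thms.~1.1 and~1.2]{HaKi}, the toric surfaces of Picard number one and integral degree form 24 series ($a$-$\mu$-$\eta$). A member $Z$ has degree $a$ and divisor class group $\ZZ\oplus\ZZ/\mu\ZZ$. Points that are not $T$-singular occur in precisely seven series. In these, the classes of the three toric prime divisors are $(u_0,\bar 0)$, $(u_1,\bar 1)$, $(u_2,\bar\eta)$, where $u$ runs through the positive integer solutions of
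\[
(u_0+u_1+u_2)^2 \ = \ \mu a\, u_0u_1u_2,
\]
ordered so as to have the following shape:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{(2-3-1), (1-6-1)} & \text{(1-8-1), (1-8-5)} & \text{(1-5-1), (1-5-2), (1-5-3)}
\\ \hline
(x_0^2,2x_1^2,3x_2^2) & (x_0^2,x_1^2,2x_2^2) & (x_0^2,x_1^2,5x_2^2)
\end{array}
\]
For $Z$ from these seven series, exactly one toric fixed point is $T$-singular. By~\cite[Props.~6.2 and~6.4]{HaKi}, the rays of the fan of $Z$ are generated by the columns of a matrix as on the left below, where the first two columns belong to that point:
\[
\left[\begin{array}{ccc} l_1&l_1&-l_2\\ d_1&d_1+d_0l_1&d_2\end{array}\right],
\qquad\qquad
\left[\begin{array}{rrrr} -1&-1&l_1&0\\ -1&-1&0&l_2\\ 0&d_0&d_1&d_2\end{array}\right].
\]
The matrix on the right defines a fake weighted projective space, which contains the $\KK^*$-surface $X(Z):=V(T_1T_2+T_3^{l_1}+T_4^{l_2})$. This is a del Pezzo surface of Picard number one. It shares with $Z$ the degree and the two points that are not $T$-singular.

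\begin{theorem}\label{thm:1}
A log terminal del Pezzo surface $X$ of Picard number one has integral degree if and only if one of the following mutually exclusive statements holds.
\begin{enumerate}
\item[(i)] All points of $X$ are $T$-singular.
\item[(ii)] We have $X\cong Z$ or $X\cong X(Z)$ for a member $Z$ of one of the seven series above.
\end{enumerate}
In this case $\cK_X^2\in\{1,2,3,4,5,6,8,9\}$, and if $\cK_X^2\ge 3$, then $X$ admits a $\QQ$-Gorenstein smoothing.
\end{theorem}

The surfaces in~(i) are precisely the $\QQ$-Gorenstein smoothable ones, and Hacking and Prokhorov have classified them~\cite[Thm.~1.1 and Sec.~3]{HaPro}. Apart from 20 sporadic surfaces and a one-parameter family, they arise from the toric ones by deforming some of the points $\frac{1}{dk^2}(1,dpk-1)$ to $A_{d-1}$. Thus Theorem~\ref{thm:1} completes the classification in the log terminal case. Its proof is given in Section~\ref{sec:main}. The starting point is that a non-Gorenstein $X$ of degree at least one always has a non-zero vector field. We then reduce actions of the additive group to actions of $\KK^*$.

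For $\KK^*$-surfaces, the case left open in~\cite{HaKi} is that of a non-cyclic singularity. We specify a $\KK^*$-surface by its slopes, see Construction~\ref{constr:kstar}. We write $[b_1,\ldots,b_s]$ for a chain of smooth rational curves of self intersection numbers $-b_i$, and also for the singularity it resolves. So $[4]$ stands for $\frac14(1,1)$.

\begin{theorem}\label{thm:2}
The log terminal, rational, projective $\KK^*$-surfaces of Picard number one and integral degree having a non-cyclic singularity are the following:
{\small
\[
\renewcommand{\arraystretch}{1.35}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|l|l||c|l|l}
\cK^2 & \text{surface} & \text{singularities} & \cK^2 & \text{surface} & \text{singularities}
\\ \hline
4 & X[\frac12,0;-\frac12,\frac13] & D_5 & 1 & X[\frac12,0;-\frac23,\frac13] & E_6,\,A_2
\\
3 & X[\frac13,0;-\frac12,\frac13] & E_6 & 1 & X[1,0;-\frac12,-\frac12,\frac12] & 2D_4
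\\
2 & X[\frac14,0;-\frac12,\frac13] & E_7 & 1 & X[\frac12,0;-\frac12,\frac16] & D_8,\,[4]
\\
2 & X[\frac12,0;-\frac12,\frac14] & D_6,\,A_1 & 1 & X[\frac43,0;-\frac12,-\frac12] & D_5,\,A_3,\,[4]
\\
2 & X[-\frac12,\frac12,\frac12] & D_4,\,3A_1 & 1 & X[\frac12,-\frac12;-\frac12,\frac12] & 2D_4,\,[4]
\\
1 & X[\frac15,0;-\frac12,\frac13] & E_8 & 1 & X[-\frac12,\frac12,\frac14] & D_6,\,2A_1,\,[4]
\\
1 & X[\frac13,0;-\frac12,\frac14] & E_7,\,A_1 & & &
\end{array}
\]
}%
The entry with singularities $2D_4$ is a one-parameter family, and every other entry is a single surface. All of them have only $T$-singular points.
\end{theorem}

These surfaces have Gorenstein index at most two and hence are known individually~\cite{AlNi,ChPr}. The assertion, proven in Section~\ref{sec:kstar}, is that there are no others.

In Section~\ref{sec:lc} we treat the surfaces that are not log terminal. Here every positive degree occurs. Let $\langle n;B_1,\ldots,B_r\rangle$ denote the resolution graph in which a $(-n)$-curve meets a tip of each of the graphs $B_i$.

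\begin{theorem}\label{thm:3}
Let $X$ be a log canonical del Pezzo surface of Picard number one and integral degree that is not log terminal. Then degree and singularities of $X$ are given by a row of the following table, where $a\in\ZZ_{>0}$ and any of the starred singularities may be absent:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\cK^2 & \text{non log terminal point} & \text{further singularities}
\\ \hline
a & \langle a+2;A_1,A_1,A_1,A_1\rangle & 4A_1 \\
a & \langle a+2;A_1,A_1,D_4\rangle & 2A_1 \\
a & \langle a+2;D_4,D_4\rangle & \text{none} \\
a & \langle a+1;[3],[3],[3]\rangle & 3A_2 \\
a & \langle a+1;A_1,[4],[4]\rangle & A_1,\ 2A_3 \\
a & \langle a+1;A_1,[3],[6]\rangle & A_1,\ A_2,\ A_5 \\
a & \langle a+2;A_2,A_2,A_2\rangle & [3],\ [3],\ [3] \\
a & \langle a+2;A_1,A_3,A_3\rangle & A_1,\ [4]^*,\ [4]^* \\
a & \langle a+2;A_1,A_2,A_5\rangle & A_1,\ [3],\ [6] \\ \hline
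4 & \langle 6;A_1,A_2,A_5\rangle & [7,2,2,2]^* \\
2 & \langle 4;A_1,A_3,A_3\rangle & A_1,\ [5,2]^* \\
1 & \langle 3;A_2,A_2,A_2\rangle & A_2,\ [4]^* \\
1 & \langle 3;A_1,A_2,A_5\rangle & [4]^*,\ [4]^* \\
1 & \langle 2;A_1,[3],A_5\rangle & [3]
\end{array}
\]
Conversely, all these possibilities occur.
\end{theorem}

The proof constructs every such $X$ by explicit blow-ups of a Hirzebruch surface; we do not count the isomorphism classes within a row. Example~\ref{ex:nonlc} shows that without log canonicity, the number of singular points is unbounded in each degree and all cyclic quotient singularities appear.

The $\QQ$-Gorenstein smoothable surfaces in Theorem~\ref{thm:3} were determined by Prokhorov~\cite{Pr}. Without a condition on the degree, del Pezzo surfaces of Picard number one have been arranged into series by Keel and McKernan~\cite{KeMc}, Lacini~\cite{La}, and Palka and Pe{\l}ka~\cite{PaPe}, the last reference covering the non log terminal case. Integrality of the degree is a Diophantine condition on the unbounded parameters of those series, which to our knowledge has not been solved there. We do not use these classifications.

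\tableofcontents

\section{Integral degree and vector fields}

Let $X$ be a normal, rational, projective surface with rational singularities. This includes all del Pezzo surfaces, since for them $H^2(X,\cO_X)=0$ forces the singularities to be rational. The surface $X$ is $\QQ$-factorial. The exceptional divisor $E=\sum E_i$ of the minimal resolution $\pi\colon Y\to X$ consists of trees of smooth rational curves with normal crossings. Set $b_i:=-E_i^2$ and define the log discrepancies $\alpha_i\le 1$ by
\[
\cK_Y+E \ = \ \pi^*\cK_X+\sum\alpha_iE_i.
\]
For $x\in X$, let $\det(x)$ be the absolute value of the determinant of the intersection matrix of the curves over $x$, and set
\[
\theta(x) \ := \ \sum_{\pi(E_i)=x}\alpha_i(b_i-2).
\]
By Cramer's rule, $\det(x)\theta(x)$ is an integer. The following combines the Riemann--Roch formula for logarithmic vector fields, compare~\cite{FlZa}, with a vanishing statement of the kind used in~\cite[Sec.~3]{HaPro}.

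\begin{proposition}\label{prop:chi}
Let $X$ as above be of Picard number one. Then
\[
\chi \ := \ \cK_X^2-1+\sum_{x\in X}\theta(x)
\]
is an integer. If $X$ is a del Pezzo surface, then $\dim\Aut(X)\ge\chi$.
\end{proposition}

\begin{proof}
The divisor $E$ has $9-\cK_Y^2$ components, and Riemann--Roch gives $\chi(T_Y)=2\cK_Y^2-10$. The quotient of $T_Y$ by $T_Y(-\log E)$ is $\bigoplus\cO_{E_i}(E_i)$. Hence
\[
\chi(T_Y(-\log E)) \ = \ 2\cK_Y^2-10+\sum(b_i-1) \ = \ \cK_Y\cdot(\cK_Y+E)-1 \ = \ \chi .
\]
Now let $X$ be del Pezzo. Then $-\cK_Y=-\pi^*\cK_X+\sum(1-\alpha_i)E_i$ is big. By the Bogomolov--Sommese theorem~\cite[Cor.~6.9]{EsVi}, the sheaf $\Omega^1_Y(\log E)$ has no big invertible subsheaf. So Serre duality yields $H^2(Y,T_Y(-\log E))=0$, and we obtain
\[
h^0(X,T_X) \ \ge \ h^0(Y,T_Y(-\log E)) \ \ge \ \chi.
\]
Finally, $H^0(X,T_X)$ is the Lie algebra of $\Aut(X)$.
\end{proof}

\begin{corollary}\label{cor:action}
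Every non-Gorenstein, log terminal del Pezzo surface $X$ of Picard number one with $\cK_X^2\ge1$ admits a non-trivial action of $\KK^*$ or of the additive group $\GG_a$.
\end{corollary}

\begin{proof}
All $\alpha_i$ are positive and some $b_i$ exceeds two. Thus $\chi>0$. The group $\Aut(X)$ is linear algebraic, as it preserves the ample class $-\cK_X$. Being of positive dimension, it contains $\KK^*$ or $\GG_a$.
\end{proof}

\begin{remark}\label{rem:graphs}
We recall some standard facts. The \emph{determinant} $l$ and the \emph{slope} $q/l$ of a chain $[b_1,\ldots,b_s]$ with $b_i\ge2$ are given by the reduced fraction $l/q=b_1-1/(b_2-\cdots)$. Let $S$ be a smooth rational $(-n)$-curve meeting the first components of disjoint chains of slopes $q_i/l_i$, its \emph{arms}. After contracting the arms, we have
\[
m \ := \ -S^2 \ = \ n-\sum\frac{q_i}{l_i},
\qquad
\ell \ := \ -(\cK+S)\cdot S \ = \ 2-\sum\Bigl(1-\frac1{l_i}\Bigr).
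\]
If $S$ is contracted as well, then its log discrepancy is $\alpha=\ell/m$. By~\cite[Thm.~4.7]{KoMo}, the minimal resolution graph of a rational log canonical singularity is one of the following.
\begin{itemize}
\item A chain. These are the cyclic quotient singularities.
\item A star with three arms of determinants $(2,2,l)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. These are the non-cyclic log terminal singularities. With $N=l,6,12,30$, respectively, we have
\[
\ell=1/N,\qquad m=k/N,\qquad \alpha=1/k,\qquad k\in\ZZ_{>0},
\]
and $k=1$ holds exactly for the Du Val singularities.
\item A star with arms of determinants $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The center is its only curve of log discrepancy zero.
\item A \emph{half cusp}: a chain of length at least two with two further $(-2)$-curves attached to each end. Its curves of log discrepancy zero are those of the chain.
\end{itemize}
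Conversely, a negative definite configuration of one of these shapes on a smooth projective surface can be contracted, and the result is projective~\cite{Ar}.
\end{remark}

The cyclic case of the next statement is due to Wahl; see~\cite{LoWa}.

\begin{lemma}\label{lem:theta}
A log terminal point $x$ is $T$-singular if and only if $\theta(x)\in\ZZ$.
\end{lemma}

\begin{proof}
We may assume that $x$ is singular. Let $v_i$ be the number of neighbours of $E_i$. Adjunction gives $b_i\alpha_i=2-v_i+\sum\alpha_j$, where $E_j$ runs through these neighbours. Summing over the tree of $x$, we obtain
\[
\theta(x) \ = \ 2+\sum(v_i-2)\alpha_i .
\]
If $x$ is of type $\frac1n(1,q)$, this reads $\theta(x)=2-(q+q'+2)/n$, where $0<q'<n$ is inverse to $q$ modulo $n$. So $\theta(x)\in\ZZ$ means $n\mid(q+1)^2$. Write $n=gk$ and $q+1=gp$ with $k,p$ coprime. Then the condition becomes $k\mid g$, which says that $x$ is $T$-singular.

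Let $x$ be non-cyclic. The tip of the $j$-th arm has log discrepancy $(\alpha+q_j')/l_j$, where $q'_j\ge1$ is the determinant of the arm without its tip. Thus
\[
\theta(x) \ \le \ 2+\alpha-(1+\alpha)\Bigl(\frac1{l_1}+\frac1{l_2}+\frac1{l_3}\Bigr) \ < \ 1.
\]
Moreover, $\theta(x)\ge0$, with equality exactly if $x$ is Du Val.
\end{proof}

\section{Background on rulings and $\KK^*$-surfaces}

Let $X$ be a $\QQ$-factorial, rational, projective surface of Picard number one. Consider a resolution $Y\to X$ with a \emph{ruling}, that is, a morphism $Y\to\PP^1$ with general fiber $F\cong\PP^1$. Let $h$ be the number of horizontal exceptional curves and $\nu(\Phi)\ge1$ the number of non-exceptional components of a fiber $\Phi$. Comparing the Picard numbers of $X$ and $Y$ gives
\begin{equation}\label{eq:count}
\sum_\Phi(\nu(\Phi)-1) \ = \ h-1 .
\end{equation}

\begin{definition}
A ruling is \emph{standard} if the only horizontal exceptional curve is a section $S$ and no vertical exceptional curve is a $(-1)$-curve. A \emph{comb} is a reducible fiber containing exactly one $(-1)$-curve.
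\end{definition}

By~\eqref{eq:count}, each reducible fiber of a standard ruling is a comb, and its $(-1)$-curve is its only non-exceptional component. The structure of combs is classical; compare~\cite{DaRu}.

\begin{construction}\label{constr:comb}
Let $\Phi$ be a comb with $(-1)$-curve $C$ and let $S$ be a section. A $(-1)$-curve in a fiber has at most two neighbours, and two intersecting $(-1)$-curves form a whole fiber. So, when successively contracting $(-1)$-curves in $\Phi$, we have no choice until two components remain. These are the only components of multiplicity one, and $S$ meets one of them.

Consequently, $\Phi$ arises from a smooth fiber $G_0$ by blow-ups with exceptional curves $G_1,\ldots,G_s=C$, where $s\ge2$. The first center is not on $S$, the second is $G_0\cap G_1$, and the center of $G_{i+1}$ always lies on $G_i$. We call a blow-up \emph{free} if its center is not a node of the fiber.

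The curves $G_0$ and $G_1$ are tips of $\Phi$. A curve $G_i$ has three neighbours if it comes from a node and the next blow-up is free, and it has at most two otherwise. Let $M_1,\ldots,M_g$ be the curves with three neighbours, in the order of their creation. The path from $G_0$ to $C$ passes through them in this order. Removing $C$ from $\Phi$ leaves the \emph{upper part} $B$, containing $G_0$ and all $M_j$, and a possibly empty chain $B'$, the \emph{lower part}.

We call $\Phi$ \emph{toric} if $g=0$. Then $\Phi$ is a chain. Read from $G_0$ and $G_1$, its parts $B$ and $B'$ have slopes $q/l$ and $(l-q)/l$, and any slope occurs. We call $\Phi$ \emph{deformed} if $g\ge1$ and $C$ meets $M_g$. If $\Phi$ is not deformed, then every $M_j$ has three neighbours inside $B$.
\end{construction}

The following is a local form of the mutations used in~\cite{AkKa} and~\cite[Sec.~6]{HaKi}.

\begin{lemma}\label{lem:replace}
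Let $\Phi$ be a deformed comb. Then its lower part is $A_{d-1}$ for some $d\ge1$. Moreover, there is a comb with $g-1$ in place of $g$ that has the same upper part, as a weighted graph rooted at $G_0$, and whose lower part resolves a singularity $\frac1{dl^2}(1,dlc-1)$ with coprime $0<c<l$.
\end{lemma}

\begin{proof}
Since $C$ meets $M:=M_g$, all blow-ups after the creation of $M$ have their centers on $M$. If there are $d$ of them, then $M^2=-1-d$ and $B'=A_{d-1}$.

Consider the last free blow-up before the creation of $M$. Let $G$ be its exceptional curve and $G^-$ the curve containing its center. The subsequent blow-ups, up to the creation of $M$, are toric blow-ups over the node $G^-\cap G$. We assign to $G^-$ and $G$ the vectors $(1,1)$ and $(1,0)$. Adding the auxiliary vector $(0,-1)$ accounts for the initial value $G^2=-1$. The toric blow-ups yield a regular fan with primitive generators
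\[
(1,1),\ \ldots,\ v^-,\ v=(l,c),\ v^+,\ \ldots,\ (1,0),\ (0,-1),
\]
where $v=v^-+v^+$ belongs to $M$ and $0<c<l$. Consider the unimodular map $\varphi(u):=u+d\det(u,v)v$. It fixes $v$, and we have
\[
v^-+\varphi(v^+)=(1+d)v,
\qquad
w:=\varphi(0,-1)=(dl^2,dlc-1).
\]
The vector $w$ lies strictly between $v$ and $(1,0)$. Thus we obtain a new regular subdivision of the cone spanned by $(1,1)$ and $(1,0)$, namely
\[
(1,1),\ \ldots,\ v^-,\ v,\ \varphi(v^+),\ \ldots,\ \varphi(1,0),\ w,\ \ldots,\ (1,0),
\]
where the cone between $w$ and $(1,0)$ is subdivided minimally. Perform the corresponding blow-ups over $G^-\cap G$ instead of the original ones. By the choice of $\varphi$, the part of the new fiber preceding the curve of $w$ is a copy of $B$. The curves following it have self intersection at most $-2$ and resolve the cone spanned by $w$ and $(0,-1)$, which is of type $\frac1{dl^2}(1,dlc-1)$. So the curve of $w$ is the only $(-1)$-curve, and the new fiber is the desired comb.
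\end{proof}

\begin{construction}\label{constr:kstar}
See~\cite{OrWa}, \cite[Sec.~5.4]{ADHL} and~\cite[Sec.~4]{HHHS}. A normal, rational, projective $\KK^*$-surface $X$ is $\QQ$-factorial. It has an equivariant resolution with a ruling and two disjoint sections $S^\pm$ of fixed points, such that the fibers are chains leading from $S^+$ to $S^-$. Each non-exceptional fiber component comes with a reduced fraction $s=d/l$, its \emph{slope}. If $X$ has Picard number one, then, up to inverting the action, \eqref{eq:count} leaves two types.

\emph{Type (ep)}: $X=X[s_1,\ldots,s_r]$. Only $S^+$ is contracted, to a point $x^+$, and every fiber has one non-exceptional component. The numbers $s_i=d_i/l_i$ are the non-zero slopes, and $m^+:=s_1+\ldots+s_r$ is positive. The singularities other than $x^+$ are resolved by chains of slopes $s_i$ modulo $\ZZ$.

\emph{Type (ee)}: $X=X[s^+,s^-;s_1,\ldots,s_r]$. Both $S^\pm$ are contracted, to points $x^\pm$. One fiber has two non-exceptional components, of slopes $s^\pm=d^\pm/l^\pm$. The other non-zero slopes are $s_i=d_i/l_i$, where we may assume $l_i\ge2$. The numbers $m^\pm:=\pm(s^\pm+s_1+\ldots+s_r)$ are positive. Apart from $x^\pm$, the only possible singularity is that of the toric surface given by the cone over $(l^+,d^+)$ and $(l^-,d^-)$.

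In both types, $x^\pm$ is resolved by a star with center $S^\pm$. Each non-integral slope $s$ in the sum defining $m^\pm$ contributes an arm of slope $\mp s$ modulo $\ZZ$. The invariants of this star from Remark~\ref{rem:graphs} are $m^\pm$, $\ell^\pm$ and $\alpha^\pm=\ell^\pm/m^\pm$. All data as above occur. The surface is determined by the slopes modulo $\ZZ$, the numbers $m^\pm$ and the position of the reducible fibers in $\PP^1$. It is toric if there are at most two reducible fibers.
\end{construction}

\begin{proposition}\label{prop:degree}
For a $\KK^*$-surface $X$ of type (ee), we have
\[
-\cK_X\cdot F=\alpha^++\alpha^-,
\qquad
\cK_X^2=\frac{(\alpha^++\alpha^-)^2}{1/m^++1/m^-}=\frac{(\ell^+m^-+\ell^-m^+)^2}{m^+m^-(m^++m^-)}.
\]
Suppose instead that a resolution of $X$ has a ruling whose only horizontal exceptional curve is a section $S$, as in type (ep). Let $\alpha$ be the log discrepancy of $S$ and $-m$ its self intersection after contracting the vertical exceptional curves. Then
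\[
-\cK_X\cdot F=1+\alpha,
\qquad
\cK_X^2=m(1+\alpha)^2.
\]
\end{proposition}

\begin{proof}
Contract the vertical exceptional curves. The formulae for $\cK_X\cdot F$ follow from adjunction on $F$. The image $F_X\subseteq X$ of $F$ pulls back to $F+S^+/m^++S^-/m^-$ or to $F+S/m$, respectively. So $F_X^2$ equals $1/m^++1/m^-$ or $1/m$. As $X$ has Picard number one, $\cK_X^2=(\cK_X\cdot F_X)^2/F_X^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:kstar}

Let $X$ be a log terminal $\KK^*$-surface as in Construction~\ref{constr:kstar}. Then $\alpha^\pm>0$, so $X$ is a del Pezzo surface by Proposition~\ref{prop:degree}. Moreover, $x^\pm$ has at most three arms, and it is non-cyclic exactly if it has three.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We may assume that $x^+$ is non-cyclic. Let $k,N$ be its invariants from Remark~\ref{rem:graphs} and set $a:=\cK_X^2\in\ZZ_{>0}$.

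\medskip\noindent
\emph{Case 1}: $X$ is of type (ep). Proposition~\ref{prop:degree} gives $a=(k+1)^2/(kN)$. This forces $k=1$ and $N\in\{2,4\}$. So the arms have determinants $(2,2,2)$ with $a=2$, or $(2,2,4)$ with $a=1$.

\medskip\noindent
\emph{Case 2}: $X$ is of type (ee) and $x^-$ is non-cyclic, with invariants $k',N'$. The Cauchy--Schwarz inequality yields
\[
a \ \le \ m^+(\alpha^+)^2+m^-(\alpha^-)^2 \ = \ \frac1{kN}+\frac1{k'N'} \ \le \ 1.
\]
Thus $a=k=k'=1$ and $N=N'=2$. We have either $l^\pm=1$ and $(l_1,l_2,l_3)=(2,2,2)$, or $l^\pm=2$ and $(l_1,l_2)=(2,2)$.

\medskip\noindent
\emph{Case 3}: $X$ is of type (ee) and $x^-$ has at most two arms. Then $r=2$, $l^-=1$ and $p:=l^+\ge2$. The positive integer $z:=p(m^++m^-)=d^+-pd^-$ is coprime to $p$, and
\[
\ell^+=\frac1N,\qquad \ell^-=\frac1N+\frac{p-1}{p},\qquad m^+=\frac kN,\qquad m^-=\frac{Nz-pk}{pN}.
\]
Inserting this into Proposition~\ref{prop:degree} gives
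\[
a \ = \ \frac{(z+(p-1)k)^2}{kz(Nz-pk)}.
\]
In particular, $kz$ divides $(z+(p-1)k)^2$. After cancelling $\gcd(k,z)^2$, we see that $z=kj$ with a divisor $j$ of $(p-1)^2$. Hence $k$ is coprime to $p$ and
\begin{equation}\label{eq:kj}
ka \ = \ \frac{(j+p-1)^2}{j(Nj-p)}.
\end{equation}

First let $l_1=l_2=2$. Then $N=p$, and $m^-=k(j-1)/p$ is a positive integer. So $j=1+pt$ with $t\in\ZZ_{>0}$, and~\eqref{eq:kj} becomes $ka=(t+1)^2/(t(1+pt))$. We conclude $t=1$, $p=3$ and $k=a=1$.

Now let $(l_1,l_2)\ne(2,2)$. We claim $j=1$. For $p=2$ this follows from $j\mid(p-1)^2$. For $p\ge3$, the pair $(N,p)$ is one of $(6,3)$, $(12,3)$, $(12,4)$, $(30,3)$, $(30,5)$. The right hand side of~\eqref{eq:kj} decreases in $j$, and its value $(p+1)^2/(4N-2p)$ at $j=2$ is less than one for all five pairs. This proves the claim. So $ka(N-p)=p^2$, which forces $k=1$ and leaves
\[
\begin{array}{c|cccccccc}
p & 2&2&2&2&3&3&4&5\\
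(l_1,l_2) & (2,3)&(2,4)&(2,6)&(3,3)&(2,3)&(2,4)&(2,3)&(2,3)\\ \hline
a & 4&2&1&1&3&1&2&1
\end{array}
\]

\medskip
In all thirteen cases we found $k=1$. So $x^+$ is Du Val, which means $s_i\equiv1/l_i$ and $s^+\equiv1/l^+$ modulo $\ZZ$. Together with the values of $m^\pm$, this gives exactly the data listed in the theorem. The singularities are read off from Construction~\ref{constr:kstar}. Only $X[1,0;-\frac12,-\frac12,\frac12]$ has more than three reducible fibers, and the cross ratio of its four reducible fibers is the parameter.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:main}

In view of Corollary~\ref{cor:action}, the remaining task is to treat the additive group.

\begin{proposition}\label{prop:ga}
Let $X$ be a log terminal del Pezzo surface of Picard number one and integral degree with a non-trivial $\GG_a$-action. Then all points of $X$ are $T$-singular, or $X$ admits a non-trivial $\KK^*$-action.
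\end{proposition}

\begin{lemma}\label{lem:garuling}
Let $X$ be a del Pezzo surface of Picard number one with a non-trivial $\GG_a$-action. Then some resolution $Y$ of $X$ has a standard ruling such that the number $r$ of combs is at most $n:=-S^2$.
\end{lemma}

\begin{proof}
By Rosenlicht's cross section theorem~\cite{Ro}, there is an invariant open subset $U\times\GG_a\subseteq X$, with $U\subseteq\PP^1$ open, on which $\GG_a$ acts by translation. Resolve equivariantly the singularities of $X$ and the indeterminacies of the projection to $\PP^1$. We obtain a ruling with exactly one horizontal curve outside $U\times\GG_a$, and this curve is a section $S$. By~\eqref{eq:count}, some exceptional curve is horizontal, so $S$ is exceptional. Successively contracting vertical exceptional $(-1)$-curves, we arrive at a standard ruling $Y\to\PP^1$.

Contracting each comb onto its component $G_0$ leads to the Hirzebruch surface $\FF_n$ with negative section $S$. The action of the connected group $\GG_a$ descends along all these contractions and fixes their centers. Now $\FF_n\setminus S$ is the total space of $\cO_{\PP^1}(n)$, and $\GG_a$ acts there by adding multiples of a non-zero section. This section has a zero below each comb, as the first center is a fixed point outside $S$. Thus $r\le n$.
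\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ga}]
Take $Y$ as in Lemma~\ref{lem:garuling}. By Proposition~\ref{prop:chi}, the sum of all $\theta(x)$ is an integer.

First let $r\le1$. Then $S$ and the components of one fiber form a basis of the unimodular lattice ${\rm Pic}(Y)$. So the exceptional curves span a primitive sublattice of corank one. Its discriminant group is isomorphic to that of the orthogonal complement and hence is cyclic. It is also a direct sum of groups of orders $\det(x)$. Thus the numbers $\det(x)$ are pairwise coprime. As $\det(x)\theta(x)\in\ZZ$, every $\theta(x)$ is an integer, and Lemma~\ref{lem:theta} shows that all points are $T$-singular.

Now let $r\ge2$. Then $n\ge2$, so $Y$ is the minimal resolution. The section $S$ and the upper parts $B_1,\ldots,B_r$ of the combs form the graph of a singular point $x_0$. The other singular points are resolved by the lower parts.

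\medskip\noindent
\emph{Case 1}: $x_0$ is cyclic. Then $r=2$, and each comb is toric or deformed with $g=1$. If both are deformed, then all singularities other than $x_0$ are Du Val by Lemma~\ref{lem:replace}. So $\theta(x_0)\in\ZZ$, and $x_0$ is $T$-singular as well.

Suppose that at most one comb is deformed. Since $n\ge2$, the two centers on $\FF_n$ lie on a section disjoint from $S$. Hence they are fixed points of a toric structure on $\FF_n$. All further centers are nodes of the fibers, with at most one exception. That exception lies on the toric curve $M_1$, which is fixed pointwise by a one-dimensional subtorus. This subtorus acts on $Y$ and on $X$.

\medskip\noindent
\emph{Case 2}: $x_0$ is non-cyclic. We pass to an auxiliary $\KK^*$-surface. Using Lemma~\ref{lem:replace}, replace deformed combs until none is left. The graph of $x_0$ remains the same. Each lower part either remains the same or is $T$-singular both before and after. The graph of $x_0$ has just one vertex with three neighbours. Therefore we now have either three toric combs, or one toric comb and one with $g=1$.

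We realize these weighted graphs by $\KK^*$-equivariant blow-ups of $\FF_n$. Choose the first centers on a section disjoint from $S$. For three toric combs, the fiberwise $\KK^*$-action lifts. In the other situation, all blow-ups in the toric comb and those up to the creation of $M_1$ are toric, and we take the subtorus $\KK^*$ fixing $M_1$ pointwise. What follows is a sequence of free blow-ups and then blow-ups of nodes. Every $\KK^*$-action on $\PP^1$ has at least two fixed points, so the free centers can be chosen as fixed points.

Contracting $S$ and all upper and lower parts gives a log terminal, rational, projective $\KK^*$-surface $\tilde X$ of Picard number one with a non-cyclic singularity. By Lemma~\ref{lem:theta}, the sums of the $\theta(x)$ for $X$ and $\tilde X$ differ by an integer. Thus $\tilde X$ has integral degree by Proposition~\ref{prop:chi}. Theorem~\ref{thm:2} shows that all points of $\tilde X$ are $T$-singular. Hence the same holds for $X$.
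\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The surfaces in~(i) have integral degree by Proposition~\ref{prop:chi} and Lemma~\ref{lem:theta}. Those in~(ii) have degree one or two and do not satisfy~(i), by the results of~\cite{HaKi} recalled in the introduction.

Conversely, assume that $\cK_X^2\in\ZZ$ and that some point of $X$ is not $T$-singular. By Corollary~\ref{cor:action} and Proposition~\ref{prop:ga}, $X$ is a $\KK^*$-surface. By Theorem~\ref{thm:2}, all its singularities are cyclic. If $X$ is toric, then it belongs to one of the seven series by~\cite[Thm.~1.2]{HaKi}.

Otherwise, Construction~\ref{constr:kstar} shows that $X$ is of type (ee) with $r=2$ and $l^\pm=1$. So $X=X[0,d_0;d_1/l_1,d_2/l_2]$ is the hypersurface $V(T_1T_2+T_3^{l_1}+T_4^{l_2})$ associated with a $3\times4$ matrix as in the introduction. Let $Z$ be the toric surface of the corresponding $2\times3$ matrix. By~\cite[Prop.~6.2]{HaKi}, it has the same degree as $X$, and two of its toric fixed points are isomorphic to $x^+$ and $x^-$. The third one, given by the first two columns, is $T$-singular, and the third fixed point of $X$ is of type $A_{-d_0-1}$. Therefore $Z$ has a point that is not $T$-singular. So $Z$ belongs to one of the seven series and $X\cong X(Z)$.

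If $\cK_X^2\ge3$, then we are in case~(i), and $X$ is $\QQ$-Gorenstein smoothable by~\cite[Sec.~3]{HaPro}. Noether's formula~\cite[Prop.~2.6]{HaPro} gives $\cK_X^2=9-\sum\mu_x\le9$, where $\mu_x$ denotes the Milnor number. Assume $\cK_X^2=7$. Then $\sum\mu_x=2$, so all singularities are cyclic and $\det(x)$ is $\mu_x+1$ times a square. Thus $\cK_X^2\prod\det(x)$ is $21$ or $28$ times a square. But this number is a square, because ${\rm Pic}(Y)$ is unimodular. This contradiction excludes degree seven.
\end{proof}

\section{Surfaces with a non log terminal point}\label{sec:lc}

We prove Theorem~\ref{thm:3}. As in~\cite{KeMc} and~\cite{Pr}, the method is to extract one curve from the worst singularity and to contract the second extremal ray. The first lemma yields the nine series, and the other two are needed for the remaining five rows.

\begin{lemma}\label{lem:series}
Let $X$ be a log canonical del Pezzo surface of Picard number one and integral degree $a$. Assume that the minimal resolution has a standard ruling whose section $S$ has log discrepancy zero. Then $X$ is as in one of the first nine rows of Theorem~\ref{thm:3}. All possibilities in these rows occur.
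\end{lemma}

\begin{proof}
Let $x_0$ be the image of $S$ and $n:=-S^2$. Proposition~\ref{prop:degree} gives $a=m=n-\sum\beta_i$. Here $\beta_i$ is the diagonal entry at $G_0$ of the inverse of the negative intersection matrix of the upper part $B_i$. If $B_i$ is a chain, then $\beta_i$ is its slope.

Let the graph of $x_0$ be a star. Then the $B_i$ are its arms, and their determinants $l_i$ lie in $\{2,3,4,6\}$. So each slope is $1/l_i$ or $(l_i-1)/l_i$. For all four tuples of determinants, $\sum\beta_i$ is an integer exactly if all slopes are $1/l_i$ or all are $(l_i-1)/l_i$. Each comb is toric or deformed with $g=1$. By Lemma~\ref{lem:replace}, the latter requires $l_i=dl^2$ with $l\ge2$, hence $d=1$ and $l=2$. Then the corresponding toric comb has lower part $[4]$ and upper part $A_3$, and the deformed comb has empty lower part. This comb exists: blow up a general point of the middle curve of $[2,1,2]$. We obtain the first row and rows four to nine.

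Let $x_0$ be a half cusp. Then the upper parts are either $A_1,A_1$ and one graph containing an end $M$ of the central chain, or two graphs of the latter kind. Consider a comb $\Phi$ with such an upper part $B$. As $G_0$ is a tip of $\Phi$, we have $M\ne G_0$. So $M$ is the unique curve with three neighbours in $B$, and thus $M=M_1$. The branch of $\Phi$ at $M_1$ that ends in $G_1$ contains neither $G_0$ nor $C$. Hence $G_1$ is one of the two $(-2)$-curves attached to the end $M$. In particular, $G_1$ was blown up only once. This implies $M=G_2$ and $G_0^2=-2$. Writing $M^2=-1-j$ with $j\ge1$, we get
\[
\frac12 \ < \ \beta \ = \ \frac1{2-1/j} \ \le \ 1.
\]
So integrality of $\sum\beta_i$ forces $j=1$, that is, $B=D_4$. Then $G_3$ is the third neighbour of $M$, we have $G_4=C$, and the lower part is empty. This comb arises from $[2,1,2]$ by two free blow-ups. We obtain rows two and three.

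Conversely, blow up $\FF_n$ so as to produce the combs just found, and contract $S$ and all upper and lower parts. By Proposition~\ref{prop:degree}, the result is a del Pezzo surface of degree $a$.
\end{proof}

\begin{lemma}\label{lem:local}
Consider a sequence of blow-ups over one point of a smooth curve $S$ on a smooth surface, with exactly $j\ge1$ centers on the strict transforms of $S$. Assume that there is only one exceptional $(-1)$-curve $C$, and that the other exceptional curves have a connected component $A_j$ which is an arm of $S$. Then we are in one of the following situations, and both occur.
\begin{enumerate}
\item[(i)] $C$ meets the first curve of the arm, and there are no further exceptional curves.
\item[(ii)] $j\ge2$, the further exceptional curves form the chain $[j+2,2,\ldots,2]$ of length $j-1$, and $C$ joins its first curve to the last curve of the arm.
\end{enumerate}
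\end{lemma}

\begin{proof}
Let $G_1,\ldots,G_s=C$ be the exceptional curves. Uniqueness of $C$ implies that the center of $G_{i+1}$ lies on $G_i$. So the centers on $S$ are the first $j$ ones, and they produce a chain $S,G_j,\ldots,G_1$. Thus $G_j$ is the first curve of the arm. Any curve $G_i$ of the arm contains just one center, so $G_{i+1}$ remains its neighbour. Hence the arm contains $G_j,\ldots,G_{s-1}$.

If the center on $G_j$ is not on another exceptional curve, then the arm also contains $G_1,\ldots,G_{j-1}$. So $s=j+1$, which is~(i). Otherwise $G_{j-1}^2\le-3$. Then $G_{j-1}$ must be disjoint from the arm, which forces all later centers onto $G_{j-1}$. So $s=2j$, which is~(ii).
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $X_1$ be a del Pezzo surface of Picard number one with minimal resolution $Y_1$. Assume that a $(-1)$-curve $S_1\subseteq Y_1$ meets exactly two resolution graphs, and that these are arms of $S_1$ as in the upper row below. Then the lower row gives the further singularities of $X_1$:
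\[
\begin{array}{c|c|c|c|c}
A_1,A_2 & A_1,A_3 & A_1,A_5 & [3],A_5 & A_2,A_2\\ \hline
\text{none} & A_1 & [4]\text{ or none} & [3] & A_2
\end{array}
\]
All these possibilities occur.
\end{lemma}

\begin{proof}
In the first four cases, the first arm, $S_1$ and an initial segment of the second arm form a chain $[2,1,2]$ or $[3,1,2,2]$. This chain supports a fiber of a ruling. The ruling is standard, its section being the next curve of the second arm. The rest of that arm is $\emptyset$, $A_1$, $A_3$ or $A_2$, respectively. In the first case there is no further comb. In the others, this rest is the upper part of the only further comb. As in the proof of Lemma~\ref{lem:series}, its lower part is $A_1$, then $[4]$ or empty, then $[3]$. All these surfaces are obtained by blowing up $\FF_2$.

In the last case, $S_1$ and its two neighbours support a fiber $[2,1,2]$. The horizontal exceptional curves are the tips $S',S''$ of the arms. They are disjoint sections and meet no exceptional curve outside this fiber. As $-\cK_{X_1}$ is ample, the non-exceptional components of reducible fibers are $(-1)$-curves. In any further reducible fiber, $S'$ meets such a component $C'$ of multiplicity one. So this fiber is not a comb. By~\eqref{eq:count}, there is exactly one further reducible fiber $\Phi$, and it has exactly two $(-1)$-curves.

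On $X_1$ we have $S_1^2=1/3$ and $-\cK_{X_1}\equiv3S_1$. If $C'$ met $S''$ too, then $S_1\cdot C'=2/3$ on $X_1$, contradicting $-\cK_{X_1}\cdot C'\le1$. So both $(-1)$-curves of $\Phi$ have multiplicity one. Now $\cK_{Y_1}\cdot\Phi=-2$ shows that all other components are $(-2)$-curves. Since $\Phi$ is orthogonal to its components, it is a reduced chain $[1,2,\ldots,2,1]$, say with $t$ inner curves. Contracting to a Hirzebruch surface gives $-4=(S')^2+(S'')^2=-1-(t+1)$. Thus $t=2$. The cubic surface with three points $A_2$ realizes this case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Set $a:=\cK_X^2$ and let $x_0\in X$ be a non log terminal point. On the minimal resolution $Y$, let $S$ be the center of its graph if that is a star, and an end of the central chain if it is a half cusp. Contract all exceptional curves except $S$. This gives a $\QQ$-factorial surface $X'$ of Picard number two such that $\cK_{X'}+S$ is the pullback of $\cK_X$. Set $m:=-S^2$ on $X'$.

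The pair $(X',S)$ is log canonical. The extremal ray of $X'$ not containing $S$ is negative for $\cK_{X'}+S$ and positive for $S$, and it can be contracted~\cite{Fu}. If the contraction is a fibration, then $(\cK_{X'}+S)\cdot F<0$ shows that $S$ is a section, and Lemma~\ref{lem:series} applies.

So let $f\colon X'\to X_1$ contract a curve $C$, and set $S_1:=f(S)$. Then $(X_1,S_1)$ is log canonical, $X_1$ has Picard number one, and $-(\cK_{X_1}+S_1)$ is ample. Let $Y_1$ be the minimal resolution of $X_1$ and consider the positive numbers
\[
\ell:=-(\cK_{X_1}+S_1)\cdot S_1,\qquad b:=S_1^2.
\]
Write $\cK_{X'}+S=f^*(\cK_{X_1}+S_1)+cC$. Intersecting with $S$ gives $\ell=c\,C\cdot S$. Moreover, $b+m=-(C\cdot S)^2/C^2$. Thus
\begin{equation}\label{eq:lc}
a \ = \ \frac{\ell^2}{b}+c^2C^2 \ = \ \ell^2\Bigl(\frac1b-\frac1{b+m}\Bigr),
\qquad\text{and hence}\quad b<\ell^2.
\end{equation}

We use the classification of log canonical pairs with reduced boundary~\cite[Thm.~4.15]{KoMo}. The boundary is smooth or nodal, and a node contributes two points of coefficient one to the different. As $\ell>0$, the curve $S_1$ is smooth. So $C$ meets $S$ in a single point $P\in X'$. The differents on $S$ and $S_1$ have degrees $2$ and $2-\ell$ and agree away from $P$. Write their coefficients at $P$ as $1-1/p$ and $1-1/q$, where $p=\infty$ is allowed. Then $\ell=1/q-1/p$. In particular, $q$ is finite, and $f(P)$ is resolved by an arm of $S_1$ of determinant $q$, or is a smooth point if $q=1$.

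\medskip\noindent
\emph{Case 1}: $x_0$ is a half cusp, with central chain $S=E_1,\ldots,E_s$. The different on $S$ has coefficients $1/2,1/2,1$. If $p=\infty$, then $\ell=1/q$ and $b\in\frac1q\ZZ$, contradicting $b<\ell^2$. So $p=2$, $q=1$ and $b<1/4$. On $Y_1$, the strict transform $\tilde S_1$ of $S_1$ meets $E_2$ and one $(-2)$-curve $A$. We have
\[
b=\tilde S_1^2+\frac12+\beta_2,
\qquad\text{where}\quad
\beta_s:=\frac1{b_s-1},\quad \beta_i:=\frac1{b_i-\beta_{i+1}} .
\]
All $\beta_i$ lie in $(0,1]$. Therefore $\tilde S_1^2=-1$ and $1/2<\beta_2<3/4$, which forces $s\ge3$ and $b_2=2$. Thus $A+2\tilde S_1+E_2$ is a fiber of a ruling of $Y_1$. The induced ruling of $Y$ is standard with section $E_3$, and Lemma~\ref{lem:series} applies.

\medskip\noindent
\emph{Case 2}: the graph of $x_0$ is a star. As $\ell>0$, the curve $S_1$ has at most three arms. If it had three, then $\ell=1/N$ and $b\in\frac1N\ZZ$ with $N$ as in Remark~\ref{rem:graphs}, contradicting $b<\ell^2$. So $q=1$, and $x_0$ has three arms, of determinants $p,l_1,l_2$.

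Modulo $\ZZ$, the number $b$ is the sum of the slopes of the last two arms, and $-(b+m)$ is the slope of the first. In particular, $z:=p(b+m)$ is an integer. The condition $0<b<(1-1/p)^2$ excludes $(p;l_1,l_2)=(2;4,4)$. In the other cases it determines $b$ and the last two arms, and~\eqref{eq:lc} has a unique solution in positive integers:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
(p;l_1,l_2) & b & \text{arms of } S_1 & \text{equation} & a & z\\ \hline
(6;2,3) & 1/6 & A_1,A_2 & z(25-6a)=25 & 4 & 25\\
(4;2,4) & 1/4 & A_1,A_3 & z(9-4a)=9 & 2 & 9\\
(3;3,3) & 1/3 & A_2,A_2 & z(4-3a)=4 & 1 & 4\\
(3;2,6) & 1/3 & A_1,A_5 & z(4-3a)=4 & 1 & 4\\
(2;3,6) & 1/6 & [3],A_5 & z(3-2a)=1 & 1 & 1
\end{array}
\]
In each row, the strict transform of $S_1$ on $Y_1$ is a $(-1)$-curve and $z=(p-1)^2$. The latter shows that the first arm is $A_{p-1}$ and that $S^2=-p$ on $Y$. So Lemma~\ref{lem:local} with $j=p-1$ describes $Y\to Y_1$, and Lemma~\ref{lem:pairs} describes $Y_1$. This gives the last five rows of the theorem.

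Conversely, take $Y_1$ from Lemma~\ref{lem:pairs}, blow up over a general point of $S_1$ as in Lemma~\ref{lem:local} with the corresponding $j=p-1$, and contract the listed graphs. The result $X$ is log canonical of Picard number one. The $i$-th curve of the new arm has log discrepancy $i/p$, and the first curve of $[j+2,2,\ldots,2]$ has log discrepancy $1/j$. Hence $-\cK_X\cdot C$ equals $1/p$ or $1/j-1/p$. Both are positive, so $X$ is a del Pezzo surface. Its degree is given by~\eqref{eq:lc}.
\end{proof}

\section{Examples and observations}

\begin{example}
Let $\zeta$ be a primitive fourth root of unity. The automorphism $(x,y)\mapsto(y,\zeta x)$ of $\PP^1\times\PP^1$ has order eight, and the group it generates acts freely outside four points. The quotient $X$ has Picard number one, degree one and singularities $\frac18(1,5)$, $\frac18(1,5)$, $A_3$. So it falls under Theorem~\ref{thm:1}~(ii). Comparing singularities, we find $X\cong X(Z)$ for the member $Z$ of (1-8-5) with $u=(1,1,2)$.
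\end{example}

\begin{remark}
By Proposition~\ref{prop:degree}, a log canonical, rational, projective $\KK^*$-surface of Picard number one satisfies $-\cK_X\cdot F\ge0$. So it is a del Pezzo surface unless its degree is zero. Thus Theorems~\ref{thm:1} to~\ref{thm:3} cover all such surfaces of non-zero integral degree.
\end{remark}

\begin{example}\label{ex:nonlc}
Fix $a\in\ZZ_{>0}$ and finitely many cyclic quotient singularities $\frac1{l_i}(1,q_i)$. We construct a del Pezzo $\KK^*$-surface of Picard number one and degree $a$ that contains all of them.

Take a surface of type (ep) whose slopes modulo $\ZZ$ are the $q_i/l_i$, each repeated $l_i$ times, and $1/2$, repeated $2t$ times. Then $m^+$ can be any positive integer, and $\ell^+=2-t-\sum(l_i-1)$ can be any sufficiently negative integer. For a large integer $h$, arrange $m^+=ah^2$ and $\ell^+=-ah(h-1)$. Proposition~\ref{prop:degree} gives
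\[
-\cK_X\cdot F \ = \ \frac1h \ > \ 0,
\qquad\qquad
\cK_X^2 \ = \ a .
\]
The point $x^+$ is not log canonical. So, beyond the log canonical case, fixing an integral degree restricts neither the number nor the types of the cyclic quotient singularities.
\end{example}

\end{document}
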